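\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm, enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\from}{\colon}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\out}{out}

\begin{document}
\title[Limits of unfriendly colorings]{The limits of measurable and approximate unfriendly colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A bound on the tail of the degree distribution forces probability measure preserving graphs to have almost everywhere unfriendly colorings only when it forces finite average degree. This answers a question of Conley and Tamuz. With three colors no bound is needed. When the measure is not invariant, we show that even approximate unfriendly colorings can fail to exist, for graphs of degree at most $d$ whose Radon--Nikodym cocycle is within $O(1/d)$ of $1$. The order $1/d$ is optimal.
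\end{abstract}

\section{Introduction}

Let $G$ be a locally finite graph with vertex set $X$, and write $G_x$ for the set of neighbors of $x$. A coloring $\sigma \from X \to \{\pm1\}$ \emph{satisfies} $x$ if at most half of $G_x$ has the color of $x$, that is, if $\sigma(x)\sum_{y \in G_x}\sigma(y) \leq 0$. It is \emph{unfriendly} if it satisfies every vertex. Maximum cuts give such colorings of finite graphs, and compactness then gives them for all locally finite graphs \cite{AMP}.

We study how much of this survives when the coloring must be measurable; see \cite{KM} for background. Let $G$ be a Borel graph on a standard probability space $(X,\mu)$. It is \emph{$\mu$-preserving} if all Borel partial injections $f$ with graph contained in $G$ preserve $\mu$. If they merely preserve null sets, $\mu$ is \emph{$G$-quasi-invariant}, and its \emph{Radon--Nikodym cocycle} $\rho(x,f(x))$ is the factor by which $f$ scales $\mu$ at $x$. In both cases every null set lies in a null union of components, which we may discard.

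Conley and Tamuz \cite{CT} found a Borel coloring satisfying almost every vertex when $G$ is $\mu$-preserving with finite average degree, and also when $G$ has degree at most $d$ and $|\rho-1| \leq 1/d$ on edges. For bounded degree graphs of subexponential growth they satisfied every vertex. They asked whether all locally finite Borel graphs have Borel unfriendly colorings, and whether all locally finite measure preserving graphs have them almost everywhere. Pelayo-G\'omez \cite{PG} answered the first question with a hyperfinite counterexample of unbounded degree. His graph also has no almost everywhere unfriendly coloring for a certain quasi-invariant measure, but he shows that it preserves no probability measure.

Our first theorem answers the second question, and locates the threshold exactly.

\begin{theorem}\label{thm:pmp}
Let $\psi \from \{1,2,\dots\} \to (0,1]$ be nonincreasing, with $\sum_t \psi(t) = \infty$. Then there is a $\mu$-preserving locally finite Borel graph $G$ on a standard probability space $(X,\mu)$ such that
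$$
\mu\{x : |G_x| \geq t\} \leq \psi(t) \quad\text{for all } t \geq 1,
$$
and no Borel coloring satisfies almost every vertex of $G$.
\end{theorem}

For summable $\psi$ this bound implies finite average degree, and so \cite{CT} provides a coloring. Thus a tail bound guarantees a coloring if and only if it is summable.

Shelah and Milner \cite{SM} showed that three colors suffice for an unfriendly partition of any graph, although two need not. The same is true here.

\begin{theorem}\label{thm:three}
Every $\mu$-preserving locally finite Borel graph on a standard probability space $(X,\mu)$ has a Borel coloring with three colors in which almost every vertex shares its color with at most half of its neighbors.
\end{theorem}

We turn to measures that are not invariant. Invariance has recently been removed from the measurable Vizing theorem \cite{Gre} and from the matching theorem for unbalanced bipartite graphs \cite{BBW}, and Greb\'ik \cite{Gre} raised the problem of doing the same for unfriendly colorings. One might hope at least for \emph{approximate} unfriendly colorings: for each $\epsilon>0$, a Borel coloring whose unsatisfied vertices have measure less than $\epsilon$. These exist for every hyperfinite graph, by taking maximum cuts of large finite pieces. They also exist for every measure preserving graph, by applying \cite{CT} to the vertices of degree below a large constant. So neither Theorem~\ref{thm:pmp} nor any hyperfinite example can rule them out. Our next theorem does, just outside the range in which \cite{CT} gives exact solutions.

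\begin{theorem}\label{thm:approx}
There is a constant $C$ with the following property. For every integer $d \geq C$ there are a Borel graph $G$ of degree at most $d$, a $G$-quasi-invariant Borel probability measure $\mu$, and $\delta>0$ such that
\begin{enumerate}[(i)]
\item every Borel coloring of $G$ leaves unsatisfied a set of measure at least $\delta$;
\item $|\rho(x,y)-1| \leq C/d$ for almost every $x$ and all $y \in G_x$;
\item balls of radius $r$ in $G$ have $O_d\big((1+C/d)^r\big)$ vertices.
\end{enumerate}
\end{theorem}

By (ii), the cocycle condition of \cite{CT} is optimal up to the constant. By (iii), their growth condition cannot be relaxed to any fixed exponential rate.

Theorem~\ref{thm:approx} has a consequence for finite graphs. A \emph{local rule of radius $r$} gives the vertices independent uniform labels in $[0,1]$, and colors each vertex by a Borel function of the isomorphism type of the labeled ball of radius $r$ around it.

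\begin{corollary}\label{cor:local}
There are constants $d$ and $\delta>0$ such that for every local rule of radius $r$, some graph of degree at most $d$ with at most $d^{r+2}$ vertices has a vertex that is unsatisfied with probability at least $\delta$.
\end{corollary}

So on $n$-vertex graphs, radius $\Omega(\log n)$ is needed even to satisfy each single vertex with probability greater than $1-\delta$. For comparison, polylogarithmically many distributed rounds suffice to satisfy all vertices \cite{Bal}.

The proof of Theorem~\ref{thm:pmp} uses the mechanism of \cite{PG}: the nodes of a one-ended forest are replaced by sets of twins, large enough that each parent dictates the color of its children. What is new is a choice of forest for which the twins have finite total measure. Theorem~\ref{thm:three} combines the flip argument of \cite{CT} with the way Conley and Miller \cite{CM} save a color in proper colorings.

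For Theorem~\ref{thm:approx} we make unfriendly colorings simulate a network of noisy threshold gates, as local maximum cuts simulate circuits in \cite{SY}. A signal in such a network can escape its gates by taking intermediate values. We prevent this by varying the thresholds, a device from the complexity theory of Nash equilibria \cite{DGP,DFHM}. The resulting Boolean equation is shown to have no approximate solution by interpolating between equal and independent inputs, in the spirit of \cite{AB,GS}. Simon and Tomkowicz \cite{ST} earlier used a nonamenable semigroup action to build a Bayesian game without approximate measurable equilibria.

Two questions remain. We do not know whether Theorem~\ref{thm:three} holds for arbitrary measures. Nor do we know whether, for each $\epsilon>0$, every locally finite measure preserving graph has a Borel two-coloring in which almost every vertex shares its color with at most a fraction $\frac12+\epsilon$ of its neighbors.

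\section{Proofs}

Both counterexamples are first built with weighted vertices. The following construction, a variant of that in \cite{PG}, removes the weights.

\begin{definition}
Let $H$ be a locally finite Borel graph, whose vertices we call \emph{nodes}, and let $m$ be a Borel assignment of positive integer \emph{weights} to the nodes. The \emph{blow-up} $H[m]$ has, over each node $v$, a set $C_v$ of $2m(v)$ vertices and one further vertex $v^*$. We join $v^*$ to all of $C_v$, and we join all of $C_u$ to all of $C_v$ whenever $u \in H_v$. Given a coloring $\sigma$ of $H[m]$, we write $\sigma(v)$ for the color of the first vertex of $C_v$.
\end{definition}

\begin{proposition}\label{prop:blowup}
If $\sigma$ satisfies all vertices over $v$ and over the neighbors of $v$, then
$$
\sigma(v)\sum_{u \in H_v} m(u)\sigma(u) \leq 0.
$$
In particular, if some $u \in H_v$ is heavier than all other neighbors of $v$ together, then $\sigma(v) = -\sigma(u)$.
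\end{proposition}

\begin{proof}
The vertices of a set $C_u$ have a common neighborhood, of odd size. If they are all satisfied, they all have its minority color. The colors of the neighbors of a vertex in $C_v$ therefore add up to $2\sum_{u \in H_v} m(u)\sigma(u) \pm 1$. If the displayed integer were positive, the first vertex of $C_v$ would be unsatisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pmp}]
We construct a graph $G_{\mathbf t}$ for each sequence $\mathbf t = (t_n)_{n \in \N}$ of powers of two with $t_{n+1} \geq 8t_n$, and then choose $\mathbf t$ at random.

Let $k_n = t_{n+1}/(4t_n)$, an even integer, and give $\Omega_n = \prod_{i \geq n}\{1,\dots,k_i\}^2$ the uniform product measure. The weighted forest $H$ has three kinds of nodes.
\begin{itemize}
\item For each $n \in \N$ and $\omega \in \Omega_n$ there is a \emph{main node} $(n,\omega)$ of \emph{rank} $n$ and weight $t_n$.
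\item The main node $(n+1,\omega)$ has $k_n$ children, called \emph{hubs}, of weight $2t_n$.
\item For $i,j \leq k_n$, the main node $(n,(i,j)\cat\omega)$ lies below the $i$th of these hubs. If $j$ is even, it is a child of the hub. If $j$ is odd, it is the only child of a \emph{spacer} of weight $t_n$, which is a child of the hub.
\end{itemize}
The parent of each node is heavier than all children of that node together. For a hub this says $t_{n+1} > k_nt_n$, and for a spacer it says $2t_n>t_n$. The parent of a main node of rank $n$ has weight at least $t_n$, while its children, if any, have total weight $2k_{n-1}t_{n-1} = t_n/2$.

Scale the measure on the main nodes of rank $n$ to have total mass $D_n = 16^n/t_n^2$. Since $D_n = k_n^2D_{n+1}$, these nodes form $k_n^2$ copies of $\Omega_{n+1}$, each of mass $D_{n+1}$. The hubs and spacers between ranks $n$ and $n+1$ also form copies of $\Omega_{n+1}$, and we give each copy mass $D_{n+1}$. Every edge of $H$ then comes from the identity map between two copies of equal mass. So $H$ preserves this $\sigma$-finite measure. Let $G_{\mathbf t} = H[m]$, with the measure obtained by counting the vertices over each node. It too is measure preserving.

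\begin{claim}
No Borel coloring satisfies almost every vertex of $G_{\mathbf t}$.
\end{claim}

\begin{proof}[Proof of the claim]
By Proposition~\ref{prop:blowup}, such a coloring $\sigma$ would induce a proper coloring of almost every component of $H$. Put $s(\omega) = \sigma(0,\omega)$. Let $\iota_n$ be the measure preserving involution of $\Omega_0$ that changes only the $n$th coordinate, exchanging $(i,2j-1)$ and $(i,2j)$. The paths from $(0,\omega)$ and $(0,\iota_n\omega)$ to their common ancestor of rank $n+1$ differ in length by exactly one. Hence $s\circ\iota_n = -s$ almost everywhere. On the other hand, outside a set of probability $1/3$ the function $s$ agrees with a function of finitely many coordinates. Thus $s \circ \iota_n = s$ with probability at least $1/3$ for large $n$, a contradiction.
\end{proof}

Let \emph{generation $n$} consist of the main nodes of rank $n$, the spacers directly above them, and the hubs directly below them. The integrals of $m$ over these three sets are $t_nD_n$, $t_nD_n/2$, and at most $t_nD_n/2$. There are at most $3m(v)$ vertices over a node $v$, so the vertices over generation $n$ have measure at most $6 \cdot 16^n/t_n$. Nodes of generation $n$ have weight at most $t_n$, and their parents have weight at most $2t_n$. So these vertices have degree at most $8t_n$.

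We may assume that $\psi(t) \to 0$, since $\min(\psi(t),1/t)$ is not summable either, by Cauchy condensation. For $j \in \N$ put $p_j = \psi(2^{j+3})-\psi(2^{j+4})$. Then
$$
\sum_j 2^jp_j \geq \frac12\sum_i 2^i\sum_{j \geq i}p_j = \frac12\sum_i 2^i\psi(2^{i+3}) = \infty .
$$
We can therefore choose finite sets $J_n \subseteq \N$ with $\min J_{n+1} \geq \max J_n+3$ and $Z_n = \sum_{j \in J_n}2^jp_j \geq 16^n$. Choose the $t_n$ independently, with $t_n = 2^j$ having probability $2^jp_j/Z_n$ for $j \in J_n$. Let $G$ be the disjoint union of the graphs $G_{\mathbf t}$, and integrate their measures over $\mathbf t$. This is a measure preserving Borel graph. By the claim and Fubini's theorem, no Borel coloring satisfies almost all of its vertices.

For $j \in J_n$, the vertices over generation $n$ in those $G_{\mathbf t}$ with $t_n=2^j$ have degree at most $2^{j+3}$, and their measure is at most
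$$
\frac{6\cdot 16^n}{2^j}\cdot\frac{2^jp_j}{Z_n} \leq 6p_j .
$$
The total measure is thus at most $6\psi(8)$, and the vertices of degree at least $t$ have measure at most $6\sum_{2^{j+3} \geq t}p_j \leq 6\psi(t)$. To finish, divide the measure by $6$ and add isolated vertices to bring the total mass to $1$.
\end{proof}

The obstruction above passes through vertices of ever larger degree. A third color lets us cut the graph into independent problems of bounded degree.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Call a colored vertex \emph{good} if at most half of its neighbors have its color, uncolored neighbors counting as different. We first record the argument of \cite[Theorem 1]{CT} with boundary conditions.

\begin{claim}
Let $W$ be a Borel set on which the degree is bounded, and fix two colors. Any Borel partial coloring with domain disjoint from $W$ has a Borel extension to $W$, using these two colors, that makes almost every vertex of $W$ good.
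\end{claim}

\begin{proof}[Proof of the claim]
By \cite[Proposition 4.5]{KST} there is a sequence of independent Borel sets that contains each vertex infinitely often. Start with $W$ in one of the two colors. At stage $n$, switch the color of every vertex of $W$ that lies in the $n$th set and is not good. Each switch reduces the number of monochromatic edges at that vertex. By invariance of $\mu$, the measure of the monochromatic edges meeting $W$ starts at no more than $\int_W|G_x|\,d\mu<\infty$, and at each stage it drops by at least the measure of the vertices that switch. By the Borel--Cantelli lemma, in almost every component each vertex switches only finitely often. In the limit the vertices of $W$ in these components are good, since otherwise they would switch again.
\end{proof}

Choose $d_i$ so that the vertices within distance $i$ of a vertex of degree greater than $d_i$ have measure at most $2^{-i}$. Let $X_n$ be the set of $x$ such that, for every $i \geq n$, all vertices within distance $i-n$ of $x$ have degree at most $d_i$. Then degrees are bounded on $X_n$, the set $X_{n+1}$ contains $X_n$ and its neighbors, and $\mu(X_n) \to 1$. On the conull union of the $X_n$ put $h(x) = \min\{n : x \in X_n\}$. This function changes by at most one along an edge.

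The bands $\{4n \leq h \leq 4n+2\}$ are pairwise nonadjacent. Apply the claim to each of them, with colors $0$ and $1$. Then erase color $1$, except where $h \equiv 1 \pmod 4$. Almost every vertex of color $0$ is good, and remains so provided that $0$ is not used again. A vertex that keeps color $1$ has all its neighbors in its band. For almost every such vertex, at least half of these neighbors have color $0$, so it also remains good. The uncolored vertices avoid the levels $h \equiv 1 \pmod 4$, so they split into pairwise nonadjacent Borel sets, on each of which the degree is bounded. Apply the claim to each of these sets, with colors $1$ and $2$.
\end{proof}

We now prepare for Theorem~\ref{thm:approx}. An edge influences both of its endpoints. Nevertheless, if a vertex has many more inputs than outputs, the influence of the outputs can be treated as a small error. This suggests the following directed model.

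\begin{definition}
A \emph{network} is a Borel directed multigraph with bounded in-degrees and out-degrees, whose vertices we call \emph{cells}, together with a Borel \emph{sign} $s(a) \in \{\pm1\}$ for each arc $a$ and a bounded Borel integer \emph{bias} $\theta(v)$ for each cell $v$. The \emph{field} of a $\{\pm1\}$-valued function $b$ on the cells is
$$
F_b(v) = \theta(v)+\sum_{a \from u \to v}s(a)b(u).
$$
Writing $\out(v)$ for the out-degree, we say that $b$ is \emph{$\kappa$-obedient} at $v$ if $|F_b(v)| \leq \kappa\out(v)$ or $b(v) = \sign F_b(v)$.

A Borel probability measure $\nu$ on the cells has \emph{modulus} $R$ if the arcs can be partitioned into finitely many Borel families such that, in each family, the head and tail maps are injective and the map from heads to tails multiplies $\nu$ by $R$.
\end{definition}

\begin{proposition}\label{prop:simulate}
Let $\Net$ be a network, and let $\nu$ have modulus $R<1$. There is a constant $\Delta$ such that for every integer $\ell \geq 1$ there are a Borel graph $G$ of degree at most $\Delta\ell$, a $G$-quasi-invariant Borel probability measure $\mu$, and $K<\infty$ with the following properties.
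\begin{enumerate}[(i)]
\item If some Borel coloring of $G$ leaves unsatisfied a set of measure $\epsilon$, then some Borel function on the cells is $312$-obedient outside a set of measure at most $K\epsilon$.
\item $R^{1/\ell} \leq \rho \leq R^{-1/\ell}$ on the edges at almost every vertex.
\item Balls of radius $r$ in $G$ have at most $K\Delta^{r/\ell}$ vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
We remove in turn the biases, the positive signs, and the directions.

Biases distinguish $+1$ from $-1$, which an unfriendly coloring cannot do. We therefore store each value as a product of two colors. Define a network $\Net'$ with zero biases as follows. Each cell $v$ of $\Net$ is replaced by two cells $v^0$ and $v^1$, with $|\theta(v)|$ arcs of sign $\sign\theta(v)$ from $v^0$ to $v^1$. Each arc $a \from u \to v$ is replaced by a cell $\hat a$ together with
\begin{itemize}
\item $25$ positive arcs from each of $u^0,u^1,v^0$ to $\hat a$;
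\item one arc of sign $s(a)$ from each of $u^0,u^1,v^0$ to $v^1$;
\item two arcs of sign $-s(a)$ from $\hat a$ to $v^1$.
\end{itemize}
Given a $\{\pm1\}$-valued function $\sigma$ on the cells of $\Net'$, put $b(v) = \sigma(v^0)\sigma(v^1)$.

\begin{claim}
If $\sigma$ is $12$-obedient at $v^1$ and at $\hat a$ for every arc $a$ into $v$, then $b$ is $312$-obedient at $v$.
\end{claim}

\begin{proof}[Proof of the claim]
The cell $\hat a$ has out-degree $2$, and its field is an odd multiple of $25$. So $\sigma(\hat a)$ is the majority of $\sigma(u^0)$, $\sigma(u^1)$ and $\sigma(v^0)$. For $x,y,z \in \{\pm1\}$ we have
\begin{equation}\label{eq:maj}
x+y+z-2\maj(x,y,z) = xyz .
\end{equation}
Hence the arcs created for $a$ contribute $s(a)b(u)\sigma(v^0)$ to the field at $v^1$, and this field equals $\sigma(v^0)F_b(v)$. Finally, $\out(v^1) = 26\out(v)$ and $12 \cdot 26 = 312$.
\end{proof}

Next form $\Net''$ by replacing each positive arc $u \to v$ of $\Net'$ with a new cell $w$, four negative arcs from $u$ to $w$, and one negative arc from $w$ to $v$. If $\sigma$ is $3$-obedient at $w$, then $\sigma(w) = -\sigma(u)$, so the contribution to the field at $v$ is unchanged. Out-degrees have at most quadrupled. Thus $3$-obedience in $\Net''$ at $v$ and at the new cells pointing to $v$ implies $12$-obedience at $v$ in $\Net'$.

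Now form a weighted graph $H$ by replacing each arc of $\Net''$ with a path $v_0,v_1,\dots,v_{2\ell+1}$ from its tail to its head, which we call a \emph{wire}. The weights are
$$
m(v_{2j}) = 2\ell-j, \qquad m(v_{2j+1}) = 3\ell-j \qquad (0 \leq j \leq \ell),
$$
so that every cell has weight $2\ell$. Let $G = H[m]$.

Suppose that the inequality of Proposition~\ref{prop:blowup} holds at a cell $v$ of $\Net''$ and at the interior nodes of the wires into $v$. On each of these wires $m(v_{i-1})>m(v_{i+1})$, so the colors alternate and $\sigma(v_{2\ell}) = \sigma(v_0)$. All arcs of $\Net''$ are negative, so the incoming wires contribute $-\ell F_\sigma(v)$ to the weighted sum at $v$. Each outgoing wire contributes $\pm3\ell$. Hence $\sigma$ is $3$-obedient at $v$.

Define a Borel map $\pi$ from the vertices of $G$ to the cells of $\Net$. It sends to $v$ all vertices over $v^0$ and $v^1$, and all vertices over nodes created, at any of the three steps, for the bias of $v$ or for an arc into $v$. The fibers of $\pi$ have bounded size. The three steps together show the following.
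\begin{quote}
$(*)$ If $\sigma$ satisfies every vertex that $\pi$ sends to $v$ or to a cell joined to $v$ by an arc in either direction, then $b$ is $312$-obedient at $v$.
\end{quote}

Let $\mu_0(U) = \int|U \cap \pi^{-1}(v)|\,d\nu(v)$. Call a wire \emph{external} if it was created for an arc $u \to v$ of $\Net$ and begins at $u^0$ or $u^1$. Every edge of $G$ lies in a fiber of $\pi$, where the cocycle of $\mu_0$ is $1$, except for the edges from $C_{v_1}$ to $C_{v_0}$ on external wires, where it is $R$. On each external wire, multiply $\mu_0$ over $v_i$ by $R^{1-i/(2\ell+1)}$ for $1 \leq i \leq 2\ell$. Normalize the result to a probability measure $\mu$. Its cocycle on edges takes only the values $1$ and $R^{\pm1/(2\ell+1)}$, which proves (ii).

Let $U$ be the set of vertices left unsatisfied by a Borel coloring. Then $\nu(\pi[U]) \leq \mu_0(U)$, which is at most a constant times $\mu(U)$. Since $\nu$ has a modulus, adding to $\pi[U]$ all cells adjacent to it multiplies its measure by at most a constant. So $(*)$ gives (i).

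Finally, let $\Delta_0 \geq 2$ bound the total degrees in $\Net''$, and put $\Delta = 7\Delta_0$. This does not depend on $\ell$. Weights are at most $3\ell$, so $G$ has degree at most $6\ell\Delta_0+1 \leq \Delta\ell$. A path of length $r$ in $H$ runs through at most $r/(2\ell+1)$ complete wires, and at most $6\ell+1$ vertices lie over each node. This gives (iii).
\end{proof}

It remains to find a network that cannot be obeyed even approximately. We begin with the Boolean equation that it will encode.

Let $L$ be even, let $\Gamma$ be the free group of rank $L/2$, and let $S$ be the set of its free generators and their inverses. On any Bernoulli shift of $\Gamma$ put $Pf = \frac1L\sum_{g \in S}f \circ g$. The representation of $\Gamma$ on the mean zero functions in $L^2$ is a multiple of the regular representation, so Kesten's theorem \cite{Kes} gives
\begin{equation}\label{eq:gap}
\Big\|Pf-\int f\Big\|_2 \leq \lambda\|f\|_2, \qquad \text{where } \lambda = 2/\sqrt L;
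\end{equation}
see \cite[Section 2]{LN}.

Put $k = 4000$ and $A = S^3 \times \{1,\dots,k\}$. Let $B = \{\pm1\}^\Gamma \times A^\Gamma$, with the uniform product measure $\nu_B$ and the shift action. Fix a bijection $\beta \from \Gamma \to \Gamma\setminus\{1\}$. For $u = (z,t) \in B$ with $t(1) = (g_1,g_2,g_3,j)$, define
$$
u^- = (z,t \circ \beta), \qquad f_i(u) = g_i \cdot u^-, \qquad c(u) = z(1), \qquad \tau(u) = \frac{j}{2k}.
$$
The map $u \mapsto (u^-,t(1))$ is a measure preserving bijection from $B$ to $B \times A$. In particular $u^-,g_1,g_2,g_3,j$ are independent, and each $f_i$ is measure preserving and exactly $|A|$-to-one. For $\phi \from B \to \{\pm1\}$ let
$$
\Psi\phi = c \cdot \maj(\phi \circ f_1,\ \phi \circ f_2,\ \phi \circ f_3).
$$

\begin{proposition}\label{prop:chaos}
If $L$ is sufficiently large, then $\nu_B\{\phi \neq \Psi\phi\} \geq 1/100$ for every Borel $\phi \from B \to \{\pm1\}$.
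\end{proposition}

\begin{proof}
Suppose that $\nu_B\{\phi \neq \Psi\phi\}<1/100$. For $q \in [0,1]$, let $z$ and $z'$ be uniform elements of $\{\pm1\}^\Gamma$ such that the pairs $(z(g),z'(g))$ are independent and have correlation $q$. Let $t \in A^\Gamma$ be uniform and independent of them, and put $u = (z,t)$ and $u' = (z',t)$. Define
$$
e = \E\,\phi(u), \qquad r(q) = \E\,\phi(u)\phi(u').
$$
Then $r(1) = 1$. If $\phi$ depends on finitely many coordinates, then $r$ is a polynomial. Approximating $\phi$ in $L^2$ by such functions shows that $r$ is continuous in general.

Condition on $(z,z',t \circ \beta)$. This determines $c(u)$ and $c(u')$, while $g_1,g_2,g_3$ remain independent and uniform. So the three pairs $\big(\phi(f_iu),\phi(f_iu')\big)$ are conditionally independent and identically distributed. Let $a$ and $a'$ be the conditional means of their two entries, and let $w$ be the conditional mean of the product of the entries. The triple $(z,z',t\circ\beta)$ is a random point of a Bernoulli shift, and $a,a',w$ are obtained by applying $P$ to $\{\pm1\}$-valued functions on that shift. By \eqref{eq:gap}, they are within $\lambda$ in $L^2$ of the constants $e,e,r(q)$ respectively.

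By \eqref{eq:maj}, the conditional mean of $\Psi\phi(u)$ is $c(u)(3a-a^3)/2$, and that of $\Psi\phi(u)\Psi\phi(u')$ is $c(u)c(u')Q(a,a',w)$, where
$$
Q(a,a',w) = \tfrac14\big(3w+w^3+6aa'-3w(a^2+a'^2)\big).
$$
These polynomials are Lipschitz on $[-1,1]^3$. Since $\E\,c(u) = 0$ and $\E\,c(u)c(u') = q$, we get
$$
\E\,\Psi\phi(u) = O(\lambda), \qquad \E\,\Psi\phi(u)\Psi\phi(u') = q\,Q(e,e,r(q))+O(\lambda),
$$
with absolute implied constants. Replacing $\Psi\phi$ by $\phi$ changes the left sides by less than $0.02$ and $0.04$ respectively. So for large $L$,
$$
|e| \leq 0.03 \qquad\text{and}\qquad \big|r(q)-q\,Q(e,e,r(q))\big| \leq 0.05 \quad\text{for all } q.
$$
In particular $r(0) \leq 0.05$, and by continuity $r(q) = 1/2$ for some $q$. But $0<Q(e,e,\frac12) = \frac{13}{32}+\frac34e^2<0.41$, so at this $q$ we obtain $1/2 \leq 0.46$, a contradiction.
\end{proof}

In the network, the value $\phi(u)$ will be carried by a whole probability space of cells. This supplies the many inputs that obedience needs.

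\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Fix $L$ large enough for Proposition~\ref{prop:chaos}, and so that $(24k\lambda)^2 \leq 1/k$. Then fix a multiple $N$ of $2k$ with $N>7488\,k|A|$. Let $Y = \{1,\dots,N\}^\Gamma$, with the uniform product measure $\nu_Y$. For $n \leq N$ and $y \in Y$, let $n\cat y$ be the point $y'$ with $y'(1) = n$ and $y' \circ \beta = y$.

The cells of our network are the points of $B \times Y$, with the measure $\nu = \nu_B \times \nu_Y$. The cell $(u,y)$ has bias $-NL\tau(u)$, which is an integer. It receives an arc of sign $c(u)$ from
$$
\big(f_i(u),\ n\cat(g \cdot y)\big) \qquad\text{for each } i \leq 3,\ n \leq N,\ g \in S.
$$
Every cell has in-degree $3NL$. The tail of an arc determines $n$ and $g\cdot y$, and it determines $u$ once $i$ and $t(1) \in A$ are given. So every cell has out-degree $3L|A|$. Partitioning the arcs according to $i$, $n$, $g$ and $t(1)$ shows that $\nu$ has modulus $R = |A|/N<1$.

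\begin{claim}
Every Borel $b \from B \times Y \to \{\pm1\}$ fails to be $312$-obedient on a set of measure at least $1/3000$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\eta$ be the measure of this set. Put
$$
p(u) = \int b(u,y)\,d\nu_Y(y), \qquad \Phi = c\sum_{i=1}^3 p \circ f_i-\tau, \qquad \phi = \sign\Phi,
$$
where $\sign 0 = 1$. The function $b_u(y) = \frac1N\sum_n b(u,n\cat y)$ has mean $p(u)$, and
$$
\frac{F_b(u,y)}{NL} = c(u)\sum_{i=1}^3\big(Pb_{f_i(u)}\big)(y)-\tau(u) .
$$
Write the right side as $\Phi(u)+\xi(u,y)$. By \eqref{eq:gap} we have $\|\xi(u,\cdot)\|_2 \leq 3\lambda$ for every $u$. Chebyshev's inequality gives
$$
\nu\{|\xi| \geq 1/(8k)\} \leq (24k\lambda)^2 \leq 1/k .
$$
Next, $\tau$ is independent of $c\sum_i p \circ f_i$, and is uniform on $k$ points spaced $1/(2k)$ apart. Hence
$$
\nu_B\{|\Phi|<1/(4k)\} \leq 1/k .
$$
Outside these two exceptional sets, $F_b(u,y)$ has the sign $\phi(u)$, and
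$$
|F_b(u,y)|>\frac{NL}{8k}>312 \cdot 3L|A| = 312\out(u,y).
$$
So $b(u,y) = \phi(u)$ outside a set of measure at most $2/k+\eta$. It follows that $\|p-\phi\|_1 \leq 4/k+2\eta$.

The $f_i$ preserve $\nu_B$, so by Markov's inequality $\sum_i|p-\phi|(f_i(u))<1/2$ for all $u$ outside a set of measure at most $24/k+12\eta$. For such $u$, since $0<\tau \leq 1/2$, the number $\Phi(u)$ differs by less than $1$ from the odd integer $c(u)\sum_i\phi(f_i(u))$. The two have the same sign, which means that $\phi(u) = \Psi\phi(u)$. Proposition~\ref{prop:chaos} now gives $0.01 \leq 0.006+12\eta$.
\end{proof}

Let $\Delta$ be the constant that Proposition~\ref{prop:simulate} gives for this network, and put $C = 2\Delta\max(\Delta,1/R)$. Given $d \geq C$, apply the proposition with $\ell = \lfloor d/\Delta\rfloor \geq d/(2\Delta)$. The graph $G$ has degree at most $d$. By the claim, (i) holds with $\delta = 1/(3000K)$. The inequality $M^{1/\ell} \leq 1+M/\ell$ for $M \geq 1$ shows that $R^{-1/\ell}$ and $\Delta^{1/\ell}$ are at most $1+C/d$, and hence also that $R^{1/\ell} \geq 1-C/d$. This gives (ii) and (iii).
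\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Take $d$, $G$, $\mu$ and $\delta$ from Theorem~\ref{thm:approx}, and fix a local rule of radius $r$. By \cite[Proposition 4.6]{KST}, the vertices of $G$ can be partitioned into finitely many Borel sets so that distinct vertices in the same set are at distance greater than $2r+2$. Choose an independent uniform label for each set, give it to all vertices of the set, and apply the rule. Every outcome is a Borel coloring, so by Fubini's theorem some vertex $x$ is unsatisfied with probability at least $\delta$. The labels in the ball of radius $r+1$ around $x$ are independent, and whether $x$ is satisfied depends only on this labeled ball. The subgraph induced on the ball is the required finite graph.
\end{proof}

\end{document}
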